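# A short proof of the lifting theorem in Mahler's method

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Philippon and Adamczewski–Faverjon that every homogeneous algebraic relation between values of Mahler functions at a regular algebraic point comes from a relation between the functions. We do not use Nishioka's theorem. The only Diophantine step is a rank inequality, proved by counting linear equations and applying Liouville's inequality. We also deduce the descent theorem for linear relations, including at singular points.

## 1. Introduction

Fix an integer $q\ge2$. Let $f=(f_1,\dots,f_n)^{\mathsf T}$ be a vector of convergent power series with algebraic coefficients such that
$$
f(z)=A(z)f(z^q),\qquad A\in \mathrm{GL}_n(\overline{\mathbb Q}(z)).\tag{1}
$$
Iterating gives
$$
f(z)=A_k(z)f(z^{q^k}),\qquad A_k(z)=A(z)A(z^q)\cdots A(z^{q^{k-1}}),\tag{2}
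$$
which continues $f$ meromorphically to the open unit disc.

Throughout, $\alpha$ is an algebraic number with $0<|\alpha|<1$, and $\alpha_k=\alpha^{q^k}$. The point $\alpha$ is *regular* if $A$ is defined and invertible at $\alpha_k$ for every $k\ge 0$. We write $X=(X_1,\dots,X_n)^{\mathsf T}$.

**Theorem 1 (lifting; [AF17, Théorème 1.4]).** *Let $\alpha$ be regular for (1), and let $P\in\overline{\mathbb Q}[X]$ be homogeneous with $P(f(\alpha))=0$. Then there is $Q\in\overline{\mathbb Q}[z,X]$, homogeneous in $X$, such that*
$$
Q(z,f(z))=0\qquad\text{and}\qquad Q(\alpha,X)=P(X).
$$

The inhomogeneous version follows by adjoining the constant function $1$ to the system.

A *$q$-Mahler function* is a convergent power series $g$ with algebraic coefficients such that $g(z),g(z^q),g(z^{q^2}),\dots$ are linearly dependent over $\overline{\mathbb Q}(z)$. The second principal result of [AF17] has no regularity hypothesis.

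**Theorem 2 (descent; [AF17, Théorème 1.7]).** *Let $f_1,\dots,f_n$ be $q$-Mahler functions with coefficients in a number field $K$. Suppose that $\alpha\in K$ is not a pole of any of them. Then the space of $\overline{\mathbb Q}$-linear relations between $f_1(\alpha),\dots,f_n(\alpha)$ is spanned by relations with coefficients in $K$.*

Applied to the pair $1,g$, this shows that $g(\alpha)$ is either transcendental or in $K$.

### Earlier proofs

There are two known routes to Theorem 1.

The first starts from Nishioka's theorem [Ni] on the equality of transcendence degrees, whose original proof rests on Nesterenko's elimination theory. Philippon [Ph] deduced the inhomogeneous lifting theorem from it. Adamczewski and Faverjon [AF17] simplified the deduction and obtained Theorem 1. Nagy and Szamuely [NS] gave a Galois-theoretic deduction.

The second is the direct proof of Adamczewski and Faverjon [AF23], the one-variable case of their method in [AF20]. It is the simplest complete proof I know of, and is the subject of an 18-page paper. It has four stages.

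1. Estimate dimensions modulo the ideal of polynomials vanishing at $(A_k(\alpha),\alpha_k)$ for all large $k$.
2. Use the Nullstellensatz to obtain a "relation matrix" of algebraic functions.
3. Build an auxiliary function from powers of a linear form in $f$. To get a nonzero value, divide by a power of that form, and control the quotient by Taylor expansions involving the relation matrix.
4. Obtain a lift whose coefficients are algebraic functions, and descend it to $\overline{\mathbb Q}(z)$.

Among recent works, [Br] strengthens the lifting theorem in several variables. The preprint [NTT], whose proofs I have not been able to consult, announces simplifications of the several-variable theory through new vanishing theorems. For $E$-functions, [AF26] gives a streamlined proof of lifting, based on Shidlovskii's lemma and the primality of a specialized ideal.

### What is new

The theorems are known, and the contribution is the proof. We place the functions $f_i$ and the sequence of matrices $A_k(\alpha)$ in one field of sequences, and then **exchange their usual roles**. We bound from below the rank of sequences of algebraic numbers, using the *functions as scalars* (Lemma 3). The auxiliary quantity is then a nontrivial combination of linearly independent elements, so it is nonzero by construction.

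This removes the relation matrices, the division step and its analytic estimates. No multiplicity estimate, elimination theory or specialization of prime ideals takes their place. The outcome is a linear disjointness statement for arbitrary convergent series (Proposition 5), which involves no functional equation. As far as I know, this statement is also new.

Several ideas are borrowed.

- Padé approximation followed by Liouville's inequality at the points $\alpha_k$ is Mahler's [Ma].
- Losing a constant factor in a rank estimate, and recovering it with monomials of large degree, is the device of Siegel and Shidlovskii [Sh].
- Working modulo the relations satisfied by $(A_k(\alpha),\alpha_k)$ is taken from [AF23].
- Ultrapowers with heights appear in Robinson and Roquette [RR].
- Lemmas 4 and 6 are known algebraic facts. Both are proved here.

### Standard facts used

We use basic field theory and the dictionary between function fields and compact Riemann surfaces, including the degree $2g-2$ of a canonical divisor. We also use the following properties of the absolute logarithmic Weil height $h$ [Wa, Chapter 3].

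**(H1)** For $x\ne0$ and $m\in\mathbb Z$, we have $h(x^m)=|m|h(x)$.

**(H2)** Let $G\in\mathbb Z[T_1,\dots,T_m]$ be nonzero, and let $L(G)$ be the sum of the absolute values of its coefficients. Then
$$
h(G(x_1,\dots,x_m))\le \log L(G)+\sum_i(\deg_{T_i}G)\,h(x_i).
$$
If $G$ has algebraic coefficients, the same bound holds with $\log L(G)$ replaced by a constant depending only on $G$: treat the coefficients as extra variables.

**(H3)** (Liouville's inequality.) For $x\neq0$ in a number field $K\subset\mathbb C$, we have $\bigl|\log|x|\bigr|\le [K:\mathbb Q]\,h(x)$.

Finally, we need one remark about formal series.

**(S)** Elements of $K((z))$ that are linearly independent over $K(z)$ remain so over $\mathbb C(z)$. To see this, clear denominators in a relation and expand its coefficients in a $K$-basis of $\mathbb C$. In particular, $K((z))\cap\mathbb C(z)=K(z)$.

## 2. Two fields of sequences

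Let $K\subset\mathbb C$ be a number field containing $\alpha$, and put $F=K(z)$. No functional equation is used in this section.

Fix a nonprincipal ultrafilter on $\mathbb N$. Say that a property holds for *almost all* $k$ if it holds on a set belonging to the ultrafilter. Such sets are infinite and are closed under finite intersection. Complex sequences, identified when they agree for almost all $k$, form a field $\Omega$. We consider two subfields.

- Let $M$ be the field of convergent Laurent series in $K((z))$. Send $g\in M$ to the sequence $(g(\alpha_k))_k$, which is defined for large $k$. This is a homomorphism of fields, so it identifies $M$ with a subfield of $\Omega$.
- Let $H$ consist of the classes of sequences $(x_k)$ with $x_k\in K$ and $h(x_k)=O(q^k)$. It is a field by (H1) and (H2). We always represent its elements by such sequences.

Both fields contain $F$, because $z$ is the sequence $(\alpha_k)$ and $h(\alpha_k)=q^kh(\alpha)$. Put
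$$
C=\frac{[K:\mathbb Q]\,h(\alpha)}{\log(1/|\alpha|)}>0 .
$$

**Lemma 3 (rank inequality).** *Let $E$ be a field with $F\subset E\subset M$. Suppose that $x_1,\dots,x_a\in H$ are linearly independent over $F$, and that their $E$-span in $\Omega$ has dimension $b$. Then $a\le Cb$.*

*Proof.* Choose an $E$-basis of the span among the $x_i$, and divide it by a large power of $z$. This gives $y_1,\dots,y_b\in H$ such that
$$
x_i=\sum_{j=1}^b g_{ij}\,y_j,
$$
where the $g_{ij}$ are convergent power series with coefficients in $K$. By the definition of $H$ and by (H3), there is a constant $c$ such that, for all $j$ and $k$,
$$
\sum_i h(x_{i,k})\le cq^k\qquad\text{and}\qquad |y_{j,k}|\le e^{cq^k}.
$$

Let $N\ge1$. Choose $p_1,\dots,p_a\in K[z]$ of degree at most $bN$, not all zero, such that each of the $b$ series $r_j=\sum_i p_ig_{ij}$ vanishes to order at least $aN$ at $0$. This is possible because there are $a(bN+1)$ unknowns and only $abN$ homogeneous linear equations.

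The element $\sum_i p_ix_i=\sum_j r_jy_j$ of $\Omega$ is nonzero, since the $x_i$ are linearly independent over $F$. So, for almost all $k$,
$$
u_k:=\sum_i p_i(\alpha_k)\,x_{i,k}=\sum_j r_j(\alpha_k)\,y_{j,k}
$$
is a nonzero element of $K$. The first expression bounds its height, by (H2), and the second bounds its modulus:
$$
h(u_k)\le\bigl(bN\,h(\alpha)+c\bigr)q^k+O(1),
$$
$$
-\log|u_k|\ge\bigl(aN\log(1/|\alpha|)-c\bigr)q^k-O(1).
$$
The $O(1)$ terms may depend on $N$, but not on $k$. Apply (H3), divide by $q^k$, and let $k\to\infty$ through these indices. We obtain
$$
aN\log(1/|\alpha|)-c\le[K:\mathbb Q]\bigl(bN\,h(\alpha)+c\bigr).
$$
Since $c$ does not depend on $N$, dividing by $N$ and letting $N\to\infty$ gives $a\le Cb$. ∎

All the Diophantine work is now done. To remove the constant $C$ we use a textbook fact [Bo, Chapter V, §17].

**Lemma 4.** *Let $E$ and $L$ be extensions of a field $F$ of characteristic zero. If $F$ is algebraically closed in $E$, then $L\otimes_FE$ is an integral domain.*

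*Proof.* We may assume that $L/F$ is finitely generated. By the primitive element theorem, $L$ is the fraction field of $F[T_0,\dots,T_m]/(G)$ for some irreducible $G$. Then $L\otimes_F E$ is a localization of $E[T]/(G)$, so it suffices to show that $G$ is irreducible over $E$.

Let $G_1$ be a factor of $G$ in $E[T]$. Substitute $T_i=t^{d^i}$, where $d>\deg G$. This keeps distinct monomials of degree less than $d$ distinct. So the coefficients of $G_1$ are those of a divisor in $E[t]$ of a nonzero polynomial in $F[t]$. Once this divisor is scaled to be monic, its coefficients are algebraic over $F$, and hence lie in $F$. Thus every factor of $G$ over $E$ is proportional to a polynomial over $F$, and $G$ remains irreducible. ∎

**Proposition 5.** *Let $E$ be a field with $F\subset E\subset M$, and suppose that $F$ is algebraically closed in $E$. Then elements of $H$ that are linearly independent over $F$ remain linearly independent over $E$.*

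*Proof.* We must show that the multiplication map $\mu\colon H\otimes_FE\to\Omega$ is injective. Suppose that its kernel contains a nonzero element $w=\sum_{i=1}^m x_i\otimes e_i$.

Let $V_D\subset H$ be the $F$-span of the monomials of degree at most $D$ in $x_1,\dots,x_m$, and put $a_D=\dim_FV_D$. Then $1\le a_D\le(D+1)^m$.

By Lemma 4, multiplication by $w$ is injective. It maps $V_D\otimes E$ into the kernel of $\mu$ on $V_{D+1}\otimes E$. Hence the $E$-span of $V_{D+1}$ in $\Omega$ has dimension at most $a_{D+1}-a_D$. Lemma 3 gives
$$
a_D\le a_{D+1}\le C\,(a_{D+1}-a_D).
$$
Therefore $a_D\ge(1+1/C)^D$ for all $D$, which contradicts $a_D\le(D+1)^m$. ∎

## 3. Proof of the lifting theorem

We first note that the Taylor coefficients of $f$ lie in a number field. Write $f=\sum_m v_mz^m$, and choose $s\ge0$ such that $z^sA$ has no pole at $0$. Equation (1) expresses $v_m$ through the coefficients of $A$ and the $v_l$ with $l\le(m+s)/q$. These indices are less than $m$ once $m>s$, so the claim follows by induction.

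Let $K$ be a number field containing $\alpha$ and the coefficients of $A$, $f$ and $P$. Keep the notation of Section 2, and put $E=F(f_1,\dots,f_n)\subset M$.

The next lemma is essentially [AF17, Lemme 2.2], and the proof begins in the same way. That paper then quotes the rationality of algebraic Mahler functions. We instead count the zeros of $dz/z$.

**Lemma 6.** *The field $F$ is algebraically closed in $E$.*

*Proof.* Let $L$ be the algebraic closure of $\mathbb C(z)$ in $\mathbb C(z,f)\subset\mathbb C((z))$. By (S), it suffices to prove that $L=\mathbb C(z)$.

If $t$ is a transcendence basis of $\mathbb C(z,f)$ over $\mathbb C(z)$, then $[L:\mathbb C(z)]=[L(t):\mathbb C(z,t)]$ is finite. So $L$ is the function field of a compact connected Riemann surface $Y$.

By (1), the substitution $g(z)\mapsto g(z^q)$ maps $\mathbb C(z,f)$ into itself, and hence maps $L$ into itself. It is therefore induced by a holomorphic map $\varphi\colon Y\to Y$ with $z\circ\varphi=z^q$. Comparing degrees gives $\deg\varphi=q$.

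The differential $\omega=dz/z$ on $Y$ satisfies $\varphi^*\omega=q\,\omega$. If $\omega$ has $m$ zeros, counted with multiplicity, then $\varphi^*\omega$ has at least $qm$. Hence $m=0$. Since the divisor of $\omega$ has degree $2\operatorname{genus}(Y)-2\ge-2$, the form $\omega$ has at most two poles. Every zero and every pole of $z$ is a pole of $\omega$, so $z$ vanishes at exactly one point of $Y$.

The order of vanishing on $\mathbb C((z))$ restricts to a valuation of $L$. This valuation defines a point of $Y$ at which $z$ has a simple zero. So the unique zero of $z$ is simple, $z$ has degree one, and $L=\mathbb C(z)$. ∎

**Proof of Theorem 1.** Each entry of $A_k(\alpha)=A(\alpha_0)\cdots A(\alpha_{k-1})$ is a sum of $n^{k-1}$ monomials, and has degree at most one in each entry of each factor. The entries of $A(\alpha_j)$ have height $O(q^j)$. By (H2), the entries of $A_k(\alpha)$ therefore have height at most
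$$
k\log n+O(1+q+\dots+q^{k-1})=O(q^k).
$$
Thus the sequence $(A_k(\alpha))_k$ defines a matrix $B$ with entries in $H$.

By (2), we have $P\bigl(A_k(\alpha)f(\alpha_k)\bigr)=P(f(\alpha))=0$ for every $k$. This says that $P(Bf)=0$ in $\Omega$.

Expand the coefficients of $P(BX)\in H[X]$ in an $F$-basis $c_1,\dots,c_r$ of their span:
$$
P(BX)=\sum_{j=1}^r c_j\,Q_j(z,X).\tag{3}
$$
The $Q_j$ are homogeneous in $X$, of the same degree as $P$. After rescaling the $c_j$, we may assume that $Q_j\in K[z,X]$.

Substituting $X=f$ in (3) gives $\sum_j c_j\,Q_j(z,f)=0$. By Lemma 6 and Proposition 5, the $c_j$ are linearly independent over $E$. Hence
$$
Q_j(z,f(z))=0\qquad\text{for every }j.\tag{4}
$$

Identity (3) holds at almost every index $k$. Fix one such $k$, so that
$$
P(A_k(\alpha)X)=\sum_j c_{j,k}\,Q_j(\alpha_k,X),\tag{5}
$$
and define
$$
R(z,X)=\sum_j c_{j,k}\,Q_j\bigl(z^{q^k},A_k(z)^{-1}X\bigr)\in K(z)[X].
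$$
This polynomial is homogeneous in $X$. By (2) and (4),
$$
R(z,f(z))=\sum_jc_{j,k}\,Q_j\bigl(z^{q^k},f(z^{q^k})\bigr)=0 .
$$
Since $\alpha$ is regular, the coefficients of $R$ have no pole at $\alpha$, and (5) gives $R(\alpha,X)=P(X)$. Choose a common denominator $d\in K[z]$ of these coefficients with $d(\alpha)=1$. Then $Q=dR$ has the required properties. ∎

## 4. Singular points and descent

**Proof of Theorem 2.** We may assume that the $f_i$ are not all zero. Let $V$ be the $K(z)$-span of the series $f_i(z^{q^j})$, for $1\le i\le n$ and $j\ge0$. It is finite-dimensional, by the Mahler equations and (S). Choose a basis $g=(g_1,\dots,g_m)^{\mathsf T}$ among these series.

The entries of $g(z^q)$ lie in $V$. They are linearly independent over $K(z)$, as one sees by sorting the exponents in a relation with polynomial coefficients modulo $q$. So they form another basis, and $g$ satisfies a system of the form (1) over $K(z)$.

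The matrix of this system and its inverse have finitely many poles. We can therefore fix $k$ so large that $\alpha_k$ is regular and lies in the disc of convergence of $g$. By (S) and Theorem 1 in degree one, the numbers $g_1(\alpha_k),\dots,g_m(\alpha_k)$ are linearly independent over $\overline{\mathbb Q}$.

Since $g(z^{q^k})$ is also a basis of $V$, there is an $n\times m$ matrix $U$ over $K(z)$ with
$$
f(z)=U(z)\,g(z^{q^k}).
$$
Suppose that $U$ has a pole of order $s\ge1$ at $\alpha$. As $f$ is holomorphic at $\alpha$, multiplying by $(z-\alpha)^s$ and evaluating at $\alpha$ gives a nontrivial linear relation between the $g_j(\alpha_k)$. This is impossible.

Hence $f(\alpha)=U(\alpha)g(\alpha_k)$. For every row vector $\lambda\in\overline{\mathbb Q}^{\,n}$ we conclude that
$$
\lambda f(\alpha)=0\iff\lambda U(\alpha)=0 .
$$
The matrix $U(\alpha)$ has entries in $K$, so its left kernel is spanned by vectors in $K^n$. ∎

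**Remark.** Theorem 1 also describes the linear relations at a singular point in terms of a given system (1). Suppose that $A_l$ has no pole at $\alpha$ and that $\alpha_l$ is regular. By (2) and Theorem 1, $\lambda f(\alpha)=0$ if and only if $\lambda A_l(\alpha)$ is the value at $\alpha_l$ of a linear relation between the functions $f_i$. For linearly independent $f_i$, the space of relations is therefore the left kernel of $A_l(\alpha)$, as in [AF17, Théorème 1.9].

For dependent $f_i$, the arXiv version of that theorem describes the space as the sum of this kernel and the functional relations evaluated at $\alpha$. That formula should be replaced by the criterion above. Indeed, take $q=2$, $\alpha=1/2$, $l=1$ and
$$
f_1=f_2=\prod_{j\ge0}\bigl(1-2z^{2^j}\bigr),\qquad A=\begin{pmatrix}2-2z&-1\\1&-2z\end{pmatrix},\qquad\det A=(1-2z)^2 .
$$
Both summands are spanned by $(1,-1)$, whereas $f_1(\alpha)=f_2(\alpha)=0$. The proofs above do not use that formula.
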